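\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\bigOh}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof That One Seed Finds All Relevant Points\\
for Nearest-Neighbor Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P \subset \RE^d$ be a training set of $n$ labeled points, with $d$
constant. Its \emph{border points}, or \emph{relevant points}, are those whose
Voronoi cell shares a wall with a cell of another class. Flores-Velazco showed
that a search procedure of Eppstein, started from an arbitrary point of $P$,
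reports exactly the $k$ border points in $\bigOh(nk^2)$ time. His proof tracks
the search along each connected class boundary, and then from one boundary to
the next. We replace this analysis by one extremal argument: the visited point
closest to an interior point of a boundary wall must be one of the two points
defining that wall. The proof uses no topology and no general position
assumption.
\end{abstract}

\noindent\textbf{Keywords:} nearest-neighbor classification, border points,
relevant points, inversion, greedy routing.

\section{Introduction}

A \emph{training set} is a set $P$ of $n$ distinct points in $\RE^d$, each
labeled with a \emph{class}. The \emph{nearest-neighbor classifier} answers a
query $x \in \RE^d$ with the class of the training point nearest to $x$. Often
a small part of $P$ determines all the answers, and one would like to extract
that part quickly.

Call two points of $P$ \emph{enemies} if their classes differ. All balls in
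this paper are closed and have positive radius, and a ball passes
\emph{through} the points on its surface. Two points of $P$ are
\emph{neighbors} if some ball through both contains no other point of $P$.
Equivalently, their Voronoi cells share a \emph{wall}, that is, a face of
dimension $d-1$. A \emph{border point} is a point that has an enemy among its
neighbors. These are the \emph{relevant points} of~\cite{eppstein}: deleting
one of them changes the answer to some query, while deleting all the other
points changes none. We write $k$ for their number. The dimension is constant,
the number of classes is arbitrary, and time is measured in the real RAM model.

Flores-Velazco~\cite[Theorem~5]{flores} proved that a simple search from any
one training point finds all border points in $\bigOh(nk^2)$ time. We give a
much shorter proof of this theorem, for the same algorithm. Apart from the
basic properties of the vertices of a polytope, the only outside result we use
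is the running time of the subroutine that the algorithm calls.

\subsection{Previous Work}

Clarkson~\cite{clarkson} computed the border points in
$\bigOh(\min(n^3, kn^2\log n))$ time, and Bremner et al.~\cite{bremner}
achieved $\bigOh(n\log k)$ for two classes in the plane.
Eppstein~\cite{eppstein} obtained $\bigOh(n^2+nk^2)$ in every constant
dimension, by means of the following operation.

Let $A \subset \RE^d$ be finite and let $p \notin A$. \emph{Inversion} around
$p$ is the injective map
\[
  a \;\longmapsto\; a^* = p + \frac{a-p}{\|a-p\|^2}.
\]
The \emph{extreme points} of a finite set are the vertices of its convex hull.
Define
\[
  S(p,A) = \{p\} \cup \{a^* : a \in A\}, \qquad
  E(p,A) = \{a \in A : a^* \text{ is an extreme point of } S(p,A)\}.
\]
For $p \in P$, let $F_p$ be the set of enemies of $p$, and put
$E_p = E(p,F_p)$. Note that $p \notin E_p$, even if $p$ is extreme in
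$S(p,F_p)$.

Eppstein starts from the endpoints of those edges of a minimum spanning tree
of $P$ that join enemies, and adds $E_p$ for each point $p$ found. The tree
accounts for the $n^2$ term. Flores-Velazco~\cite{flores} discovered that a
single arbitrary starting point is enough, which gives
Algorithm~\ref{alg:search}.

\begin{algorithm}[ht]
 \DontPrintSemicolon
 \KwIn{A training set $P$ and an arbitrary seed $s \in P$}
 \KwOut{The border points of $P$}
 $R \gets \emptyset$\;
 \While{some $p \in R \cup \{s\}$ is unvisited}{
  Mark $p$ as visited\;
  Compute $E_p$ from the extreme points of $S(p,F_p)$\;
  $R \gets R \cup E_p$\;
 }
 \KwRet{$R$}
 \caption{The single-seed search of Flores-Velazco~\cite{flores}.}
 \label{alg:search}
\end{algorithm}

Both algorithms call a standard subroutine~\cite{clarkson,chan-extreme,ottmann}:
\emph{in constant dimension, the $h$ extreme points of any set of $m$ points
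can be found in $\bigOh(mh)$ worst-case time.}\footnote{We recall the method,
to make clear that it needs no general position. Keep a list $V$ of known
extreme points, and treat each input point $y$ in turn. While $y$ is outside
the convex hull of $V$, find a linear function that is larger at $y$ than on
$V$, and add to $V$ its lexicographically largest maximizer among the input
points, which is a new extreme point. In total this takes $h$ scans of the
input and $m+h$ linear programs, each solved in $\bigOh(h)$
time~\cite{megiddo}.}

In both papers, most of the analysis goes into showing that no border point is
missed. Eppstein uses mod-2 homology to show that the tree meets every
component of the class boundary, and then studies the $(d-2)$-dimensional
Voronoi faces to show that the search spreads through a component.
Flores-Velazco proves the spreading property again, and shows in addition that
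the search jumps between components~\cite[Lemmas~2--4]{flores}. For this he
draws a path through a region of one class, deletes that class, and builds a
chain of border points from the places where the nearest neighbor changes
along the path. A second path argument then joins the regions. The later work
of Rohrer and Weber~\cite{rohrer} quotes the theorem, and we know of no other
proof of it.

\section{Our Approach}

Rather than follow the search, we examine the set of visited points after it
has stopped. The idea comes from greedy routing in Delaunay graphs: a site
that is not closest to a target has a neighbor that is strictly closer (see
Bose and Morin~\cite{bose}, and~\cite[Theorem~6.1]{bruch} for arbitrary
targets). Algorithm~\ref{alg:search} sees only the enemies of the current
point, so it cannot always make progress toward a target. Our observation is
that it can when the target lies on a class boundary. Such a target has
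nearest points of two classes, and one of them is an enemy of the current
point, whatever the class of that point.

The proof has three steps.
\begin{itemize}
 \item Lemma~\ref{lem:balls} translates extreme points into balls. This is the
 classical fact that inversion turns balls through its center into halfspaces.
 Part~(b) is one direction of~\cite[Lemma~3]{eppstein}.
 \item Lemma~\ref{lem:correct} shows that only border points are reported. The
 statement is~\cite[Lemma~1]{flores}, which builds on~\cite{bremner}
 and~\cite[Lemma~6]{eppstein}. Those arguments move the center of a ball along
 a line. We apply Lemma~\ref{lem:balls} a second time instead, which also
 takes care of ties.
 \item Lemma~\ref{lem:complete} shows that all border points are reported.
 This is the new step, and it replaces the whole analysis of boundaries,
 regions and paths.
\end{itemize}

\begin{lemma}\label{lem:balls}
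Let $A \subset \RE^d$ be finite and let $p \notin A$.
\begin{enumerate}
 \item[(a)] If a ball through $p$ contains a point of $A$, then it contains a
 point of $E(p,A)$. The same holds for the interior of the ball.
 \item[(b)] If $a \in E(p,A)$, then some ball through $p$ and $a$ contains no
 other point of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p$ as the origin. For $x \neq 0$, let $B_x$ be the ball through $p$ with
center $x$. Every $a \in A$ satisfies
\[
  \|x-a\|^2 - \|x\|^2 = \|a\|^2\,\bigl(1 - 2\ip{x}{a^*}\bigr).
\]
So $a$ is in the interior of $B_x$, on its surface, or outside it, according
as $\ip{x}{a^*}$ is greater than, equal to, or less than $1/2$.

(a) The maximum of $\ip{x}{\cdot}$ over $S(p,A)$ is attained at an extreme
point. If $B_x$ meets $A$, the maximum is at least $1/2$. That extreme point
is then not the origin, so it is $e^*$ for some $e \in E(p,A)$, and
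$e \in B_x$. If the interior of $B_x$ meets $A$, the maximum exceeds $1/2$,
and $e$ is in the interior.

(b) Being extreme, $a^*$ is the unique maximizer over $S(p,A)$ of some linear
function $\ip{x}{\cdot}$. The origin is another point of $S(p,A)$, so
$\ip{x}{a^*} > 0$. Scale $x$ so that $\ip{x}{a^*} = 1/2$, and take $B_x$.
\end{proof}

\begin{lemma}\label{lem:correct}
For every $p \in P$, each $q \in E_p$ is a border point.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:balls}(b), some ball $B$ through $p$ and $q$ contains no
enemy of $p$ except $q$. Now apply Lemma~\ref{lem:balls} around $q$, with
$A = P \setminus \{q\}$. Since $B$ contains $p \in A$, part~(a) gives a point
$r \in E(q,A)$ in $B$. By part~(b), $r$ is a neighbor of $q$. By the choice of
$B$, the point $r$ has the class of $p$, so it is an enemy of $q$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $Q \subseteq P$ be nonempty, with $E_p \subseteq Q$ for every $p \in Q$.
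Then every border point belongs to $E_p$ for some $p \in Q$.
\end{lemma}

\begin{proof}
Let $q$ be a border point. Choose an enemy $r$ of $q$ and a ball $B$ through
both with $B \cap P = \{q,r\}$. Lemma~\ref{lem:balls}(a), applied to $B$,
gives $r \in E_q$ and $q \in E_r$. So it suffices to show that $Q$ contains
$q$ or $r$, for in either case $r \in Q$ and $q \in E_r$.

Let $x$ be the center of $B$, and let $p$ be a point of $Q$ closest to $x$.
Suppose that $p \notin \{q,r\}$. Then $p$ is outside $B$, so the ball through
$p$ with center $x$ has both $q$ and $r$ in its interior. As their classes
differ, at least one of them is an enemy of $p$. By Lemma~\ref{lem:balls}(a),
this interior contains a point of $E_p$. That point belongs to $Q$ and is
closer to $x$ than $p$ is, a contradiction.
\end{proof}

If $P$ has only one class, the algorithm correctly returns the empty set in
$\bigOh(n)$ time. Otherwise $E_s \neq \emptyset$, so there is a pair of
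neighboring enemies and $k \geq 2$. The time bounds below refer to this case.

\begin{theorem}[{Flores-Velazco~\cite[Theorem~5]{flores}}]\label{thm:main}
For every training set $P$ and every seed $s \in P$,
Algorithm~\ref{alg:search} returns exactly the border points of $P$, in
$\bigOh(nk^2)$ worst-case time.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:correct}, only border points enter $R$, so the algorithm
stops after at most $k+1$ visits. At that time $R = \bigcup_{p \in Q} E_p$,
where $Q = R \cup \{s\}$. By Lemma~\ref{lem:complete}, $R$ contains every
border point. Each set $S(p,F_p)$ has at most $n$ points, is built in
$\bigOh(n)$ time, and has at most $|E_p|+1 \leq k+1$ extreme points. Hence
each visit takes $\bigOh(nk)$ time.
\end{proof}

This completes the proof of the main result. As in~\cite{eppstein,flores}, a
faster subroutine improves the bound. Chan finds the $h$ extreme points of $m$
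points in $\bigOh(m \log h)$ time for $d = 3$~\cite{chan-hull}, and in
$\bigOh\bigl(m\log^{\bigOh(1)} h +
(mh)^{1-1/(\lfloor d/2\rfloor+1)}\log^{\bigOh(1)} m\bigr)$ time for constant
$d>3$~\cite{chan-extreme}. He presents these algorithms for points in general
position. The next theorem inherits the subroutines' assumptions on their
inputs $S(p,F_p)$, and adds none of its own.

\begin{theorem}[{cf.~\cite[Theorem~6]{flores}}]\label{thm:fast}
With Chan's subroutines, Algorithm~\ref{alg:search} returns the border points
in $\bigOh(nk\log k)$ time for $d=3$, and in time
\[
  \bigOh\Bigl(nk\log^{\bigOh(1)} k +
  k\,(nk)^{1-\frac{1}{\lfloor d/2\rfloor+1}}\log^{\bigOh(1)} n\Bigr)
\]
for constant $d>3$.
\end{theorem}

\begin{proof}
As above, there are at most $k+1$ calls, each with $m \leq n$ and
$h \leq k+1$, and each prepared in $\bigOh(n)$ time.
\end{proof}

The bound printed in~\cite{flores} for $d>3$ has only the second term. That
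term absorbs the first when $k \geq n^{1/\lfloor d/2\rfloor}$. It cannot stand
alone in general, since it is sublinear in $n$ for constant $k$, and the
algorithm reads the whole input.

\begin{remark}[Ties in the definition]
The boundaries in~\cite{flores} are made of walls, as here, but the
introduction of that paper words the definition more loosely. Call $q$ a
\emph{weak} border point if some ball through $q$ and an enemy of $q$ has no
point of $P$ in its \emph{interior}. The two notions agree in general
position, but not always. If one corner of a square is blue and the other
three are red, the corner opposite the blue one is a weak border point. Yet
deleting it changes no answer, and Algorithm~\ref{alg:search} does not report
it.

If the weak border points are wanted, they too can be listed in $\bigOh(nk^2)$
time. We claim that $q$ is one if and only if, for some visited enemy $p$ of
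$q$, some ball through $p$ and $q$ has no point of $E_p$ in its interior. For
each of the at most $n(k+1)$ pairs $(p,q)$, this is a system of at most $k+1$
linear constraints on the center, which can be tested in $\bigOh(k)$
time~\cite{megiddo}.

To prove the claim, suppose first that a ball $B$ shows $q$ to be a weak
border point. By the argument of Lemma~\ref{lem:complete}, a visited point $u$
closest to the center of $B$ is not outside $B$, so it is on the surface. By
Lemma~\ref{lem:balls}(a), so is some $v \in E_u$. The visited points $u$ and
$v$ have different classes, so one of them serves as $p$. Conversely, take a
ball as in the claim. By Lemma~\ref{lem:balls}(a), all points of $P$ in its
interior have the class of $p$. If there are none, we are done. Otherwise,
contract the ball toward $q$ until the last of them reaches the surface.
\end{remark}

\end{document}
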